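\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\compP}{\mathsf{P}}
\newcommand{\compNP}{\mathsf{NP}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\st}{\;:\;}
\newcommand{\dproblem}[3]{\begin{quote}\textbf{#1}\\
\begin{tabular}{@{}lp{0.7\textwidth}}Input:&#2\\Output:&#3\end{tabular}\end{quote}}

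\keywords{Promise Constraint Satisfaction Problem, sandwich, homogeneous structure,
$\omega$-categoricity, orbit growth, linear programming}

\begin{document}

\title[No tractable finitely homogeneous sandwich]
{A Boolean Promise CSP with no tractable finitely homogeneous sandwich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure $\C$ with homomorphisms $\A\to\C\to\B$ is a sandwich for the Promise Constraint
Satisfaction Problem $\PCSP(\A,\B)$, and any algorithm for $\CSP(\C)$ solves this PCSP.
Barto showed that a tractable PCSP over finite structures may have only $\compNP$-hard finite
sandwiches. He asked whether this extends to reducts of finitely bounded homogeneous structures,
the infinite templates of the Bodirsky--Pinsker conjecture, or even to all $\omega$-categorical
structures.

We answer the first question affirmatively. Our example is the tractable Boolean problem
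$(2,4)$-SAT: distinguish $4$-CNF formulas in which two literals of every clause can be satisfied
simultaneously from unsatisfiable ones. We prove that every sandwich for it whose CSP is not
$\compNP$-hard carries a solution of the linear programming relaxation. From this we deduce that
such a sandwich has at least $2^{2^n}-1$ orbits of $(n+3)$-tuples for every $n$. If it is
$\omega$-categorical, then it also has the independence property and the strict order property.
So, unless $\compP=\compNP$, tractable CSPs in the scope of the Bodirsky--Pinsker conjecture do
not account for all tractable PCSPs by sandwiches or pp-constructions.
\end{abstract}
\maketitle

\section{Introduction}

Every relational structure $\A$ gives rise to a \emph{Constraint Satisfaction Problem}:
\dproblem{$\CSP(\A)$}{a finite structure $\X$ in the signature of $\A$}
{yes if $\X\to\A$, and no otherwise}
Here $\X\to\A$ means that there is a homomorphism from $\X$ to $\A$. The \emph{promise} version
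goes back to Austrin, Guruswami and H\aa stad~\cite{AGH}. It is specified by two structures with
$\A\to\B$:
\dproblem{$\PCSP(\A,\B)$}{a finite structure $\X$ in the signature of $\A$ and $\B$}
{yes if $\X\to\A$, and no if $\X\not\to\B$}
Nothing is required on inputs that fall under neither case.

A structure $\C$ with $\A\to\C\to\B$ is called a \emph{sandwich}. An algorithm for $\CSP(\C)$
then solves $\PCSP(\A,\B)$ as it stands. Brakensiek and Guruswami~\cite{BG} conjectured that every
tractable PCSP has a sandwich with a tractable CSP. How complicated must such a sandwich be?
Assume $\compP\neq\compNP$. Already for two-element $\A$ and $\B$, it may need three
elements~\cite{DSM}. Kazda, Mayr and Zhuk~\cite{KMZ} showed that the smallest one can be finite
but arbitrarily large. Barto~\cite{Ba} proved that for 1-in-3-SAT versus Not-All-Equal-SAT it has
to be infinite, and Asimi and Barto~\cite{AB} found many more such examples.

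Infinite-domain CSPs can have any complexity~\cite{BoGr}. Their algebraic theory applies to
$\omega$-categorical structures, and above all to reducts of finitely bounded homogeneous
structures. For the latter, Bodirsky and Pinsker conjecture a dichotomy between $\compP$ and
$\compNP$-complete (see~\cite{BPP}). Barto~\cite[Section~1.3]{Ba} raised the question whether his
theorem extends to these two classes, possibly with another template; see also~\cite{KO}. This
would show that some tractable PCSPs lie beyond that theory. The results so far point in the other
direction. Mottet~\cite{Mo} and Pinsker, Rydval, Sch\"obi, Spiess and Winkler~\cite{PRSSW}
constructed PCSPs that have no tractable finite sandwich but do have a tractable sandwich in the
scope of the Bodirsky--Pinsker conjecture. As far as we know, no tractable PCSP has been shown to
lack one.

We show that one of the oldest tractable PCSPs lacks one. In \emph{$(2,4)$-SAT}, the input is a
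CNF formula with four literals per clause. The task is to accept if some assignment satisfies at
least two literals in every clause, and to reject if the formula is unsatisfiable. This problem is
in $\compP$~\cite{AGH}. Let $\C$ be any sandwich for it, finite or infinite, such that $\CSP(\C)$
is not $\compNP$-hard.

In Theorem~\ref{thm:lp} we prove that linear programming cannot be avoided. The part of $\C$ that
is generated from the two truth values maps homomorphically to the structure on $[-1,1]$ that
defines the linear programming relaxation.

In Theorem~\ref{thm:orbits}, our main result, we deduce that the automorphism group of $\C$ has at
least $2^{2^n}-1$ orbits of $(n+3)$-tuples for every $n\geq1$. Moreover, if $\C$ is
$\omega$-categorical, then every finite partial order embeds into a single definable preorder on
$\C$.

A reduct of a homogeneous structure in a finite relational signature has only $2^{n^{O(1)}}$ orbits
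of $n$-tuples. Hence every such reduct that sandwiches $(2,4)$-SAT, or merely pp-constructs it,
has an $\compNP$-hard CSP (Corollary~\ref{cor:tame}). This answers Barto's question for reducts of
finitely bounded homogeneous structures, and finite boundedness is not even needed. The same holds
for $\omega$-categorical structures that are stable, simple or NIP, whatever their orbit growth.
We do not settle the question for all $\omega$-categorical structures, nor for Barto's original
template; see Problems~\ref{prob:omega} and~\ref{prob:nae}.

For finite sandwiches of $(2,4)$-SAT, hardness was proved by Asimi and Barto~\cite{AB}. Their
argument, like those in~\cite{Ba,KMZ}, rests on cyclic polymorphisms, which tractable infinite
structures need not have. We use a hardness criterion of Brandts, Wrochna and \v Zivn\'y~\cite{BWZ}
instead, and apply it to arbitrary finite substructures of the sandwich. From~\cite{Ba} we keep the
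idea of playing the precision of a polymorphism of large arity against a finiteness property of the
sandwich. Doubly exponential orbit growth appeared earlier as a dividing line for infinite-domain
CSPs in~\cite{BKOPP}.

\section{Preliminaries}

We refer to~\cite{BBKO} for background on PCSPs and to~\cite{Ho} for model theory. Structures are
relational and have finite signatures, but their universes may be infinite. Substructures are
always induced. We write $[m]:=\{1,\dots,m\}$. Sums and inequalities of tuples are taken
coordinatewise.

An $m$-ary \emph{polymorphism} from $\F$ to $\D$ is a homomorphism $f\colon\F^m\to\D$. For
$\pi\colon[m]\to[k]$, the \emph{minor}
\[ f^\pi(x_1,\dots,x_k):=f(x_{\pi(1)},\dots,x_{\pi(m)}) \]
is again a polymorphism. A \emph{chain of minors} is a sequence $f_0,\dots,f_\ell$ together with
maps $\pi_{i,i+1}$ such that $f_{i+1}=f_i^{\pi_{i,i+1}}$. For $i<j$ we let $\pi_{i,j}$ denote the
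composition of $\pi_{i,i+1},\dots,\pi_{j-1,j}$, so that $f_j=f_i^{\pi_{i,j}}$. All our hardness
results come from the following criterion.

\begin{thm}[{\cite[Corollary 4.2]{BWZ}}]\label{thm:bwz}
Let $\F$ be a finite structure with $\F\to\D$, and let $d,\ell\geq1$. Suppose that every
polymorphism $f$ from $\F$ to $\D$ is assigned a set $\sel(f)$ of at most $d$ of its coordinates.
Suppose also that for every chain of minors $f_0,\dots,f_\ell$ there are $i<j$ with
$\pi_{i,j}(\sel(f_i))\cap\sel(f_j)\neq\emptyset$. Then $\PCSP(\F,\D)$ is $\compNP$-hard.
\end{thm}

The structure $\D$ may be infinite here. Indeed, \cite{BWZ} proves for an arbitrary minor-closed set
of functions with such a selection that, for bounded arities, it is $\compNP$-hard to distinguish
systems of minor identities that are satisfied by projections from those that are not satisfied in
the set. The standard reduction to $\PCSP(\F,\D)$ takes a copy of $\F^m$ for each $m$-ary function
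symbol and identifies elements as the identities prescribe. It does not depend on $\D$.

Let $\orb_n(\C)$ be the number of orbits of the automorphism group $\Aut(\C)$ on $C^n$. This number
is non-decreasing in $n$. A countable structure is \emph{$\omega$-categorical} if it is finite for
all $n$. In that case every relation that is invariant under the stabilizer of finitely many
elements is first-order definable with these elements as parameters.

A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an
automorphism. We say \emph{finitely homogeneous} to stress that the signature is finite. A
\emph{reduct} of a structure has the same universe, and its relations are first-order definable in
that structure.

A \emph{pp-power} of $\D$ of dimension $k$ is a structure on $D^k$ whose relations, viewed as
relations on $D$, are definable in $\D$ using only conjunction, equality and existential
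quantification. Its CSP reduces to $\CSP(\D)$ in polynomial time. We say that $\D$
\emph{pp-constructs} a PCSP if some pp-power of $\D$ is a sandwich for it.

From now on the signature consists of a binary symbol $N$ and a $4$-ary symbol $R$. Let $\LL$ be the
structure on the real interval $[-1,1]$ with
\[
N^\LL:=\{(x,y)\st x+y=0\},\qquad R^\LL:=\{(x_1,\dots,x_4)\st x_1+x_2+x_3+x_4\geq0\}.
\]
Let $\A$ be its substructure on $\{-1,1\}$, and let $\B$ be the structure on $\{-1,1\}$ with
\[
N^\B:=N^\A,\qquad R^\B:=\{-1,1\}^4\setminus\{(-1,-1,-1,-1)\}.
\]
Reading $1$ as true and $N$ as negation, $\PCSP(\A,\B)$ is $(2,4)$-SAT. The word \emph{sandwich}
will refer to this pair $\A,\B$.

There is a well-known tractable sandwich. Let $\Q$ be the structure on the non-zero rationals that
is given by the same linear conditions as $\LL$. The sign function maps $\Q$ to $\B$. The rational
solutions of the linear conditions of an instance form a convex cone. The instance maps to $\Q$ if
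and only if no variable vanishes on this entire cone, which can be tested by linear programming.

\section{Linear programs inside sandwiches}

Let $\C$ be a sandwich and $g\colon\A\to\C$ a homomorphism. A \emph{$g$-cube} is a polymorphism
$\varphi\colon\A^m\to\C$ with $\varphi(a,\dots,a)=g(a)$ for $a=\pm1$. Let $\C_g$ be the substructure
of $\C$ on the union of the images of all $g$-cubes. A \emph{$g$-weighting} is a homomorphism
$w\colon\C_g\to\LL$ with $w(g(1))=1$.

\begin{thm}\label{thm:lp}
Let $\C$ be a sandwich and $g\colon\A\to\C$ a homomorphism. If there is no $g$-weighting, then
$\PCSP(\F,\B)$ is $\compNP$-hard for some finite substructure $\F$ of $\C$. In particular
$\CSP(\C)$ is $\compNP$-hard.
\end{thm}

Most of the work is to show that, unless $\PCSP(\F,\B)$ is $\compNP$-hard, the majority functions of
all odd arities extend from $\A$ to $\F$. Such an extension then serves as a scale on which the
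elements of $\F$ can be weighed.

We begin with a polymorphism $f\colon\A^m\to\B$. It preserves $N$, so $f(-x)=-f(x)$. Further,
\begin{equation}\label{eq:trade}
\text{if } x+x'\leq y+y' \text{ and } f(x)=f(x')=1, \text{ then } f(y)=1 \text{ or } f(y')=1,
\end{equation}
because $(-x,-x',y,y')$ lies in $R^\A$ in every coordinate. Taking $x=x'$ and $y=y'$ shows that $f$
is monotone.

For disjoint $P,Q\subseteq[m]$, write $P\succeq Q$ \emph{in $f$} if the following holds: whenever
$x$ is $-1$ on $P$ and $1$ on $Q$, changing the signs of $x$ on $P\cup Q$ does not decrease the
value of $f$. By monotonicity $P\succeq\emptyset$ always holds. This is the desirability relation
from the theory of threshold functions and simple games. The next lemma is classical in that
theory (see~\cite{TZ}).

\begin{lem}\label{lem:order}
Let $f\colon\A^m\to\B$ be a polymorphism.
\begin{enumerate}
\item\label{it:total} For disjoint $P,Q$ we have $P\succeq Q$ or $Q\succeq P$.
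\item\label{it:mono} If $P\succeq Q$, $P\subseteq P'$, $Q'\subseteq Q$ and $P'\cap Q=\emptyset$, then
$P'\succeq Q'$.
\item\label{it:add} If $P,Q,P',Q'$ are pairwise disjoint, $P\succeq Q$ and $P'\succeq Q'$, then
$P\cup P'\succeq Q\cup Q'$.
\item\label{it:trans} If $P,\{i\},Q$ are pairwise disjoint and $P\succeq\{i\}\succeq Q$, then
$P\succeq Q$.
\item\label{it:minor} If $\pi^{-1}(P)\succeq\pi^{-1}(Q)$ in $f$ for disjoint $P,Q$, then
$P\succeq Q$ in $f^\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that~\eqref{it:total} fails. Then there are $x,x'$ with $f(x)=f(x')=1$ that are opposite on
$P\cup Q$, and changing their signs on $P\cup Q$ gives $y,y'$ with $f(y)=f(y')=-1$. Since
$x+x'=y+y'$, this contradicts~\eqref{eq:trade}.

For~\eqref{it:mono}, let $x$ be $-1$ on $P'$ and $1$ on $Q'$. First raise the entries in
$Q\setminus Q'$ to $1$. Next change the signs on $P\cup Q$. Finally raise the entries in
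$P'\setminus P$ to $1$ and those in $Q\setminus Q'$ to their original values. None of these steps
decreases $f$.

For~\eqref{it:add}, change the signs on $P\cup Q$ and then on $P'\cup Q'$.

For~\eqref{it:trans}, let $x$ be $-1$ on $P$ and $1$ on $Q$. If $x_i=1$, change the signs on
$P\cup\{i\}$ and then on $\{i\}\cup Q$. If $x_i=-1$, do this in the opposite order.

Item~\eqref{it:minor} follows from the definition.
\end{proof}

By~\eqref{it:total} and~\eqref{it:trans}, the coordinates of $f$ can be listed so that
$\{i\}\succeq\{j\}$ whenever $i$ comes before $j$. We call such a list \emph{sorted}, and its first
entry a \emph{top coordinate}. For odd $K$, let $\maj_K(x)$ be the sign of $x_1+\dots+x_K$.

\begin{lem}\label{lem:maj}
Let $K\geq3$ be odd, let $f\colon\A^m\to\B$ be a polymorphism, and let $t$ be a top coordinate of
$f$. Suppose that there are pairwise disjoint sets $D_1,\dots,D_{K^2}\subseteq[m]\setminus\{t\}$
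with $D_j\succeq\{t\}$ for all $j$. Then $\maj_K$ is a minor of $f$.
\end{lem}

\begin{proof}
We may assume that each $D_j$ is inclusion-minimal with $D_j\succeq\{t\}$. By
Lemma~\ref{lem:order}\eqref{it:trans},
\begin{equation}\label{eq:single}
D_j\succeq\{e\}\quad\text{for all } e\notin D_j.
\end{equation}
If $D_j$ were empty, this and monotonicity would make $f$ constant, contrary to $f(-x)=-f(x)$. So
$D_j\neq\emptyset$. Next we show that
\begin{equation}\label{eq:double}
D_k\cup D_l\succeq D_j\quad\text{for all distinct } j,k,l.
\end{equation}
Pick $e\in D_j$. Minimality and Lemma~\ref{lem:order}\eqref{it:total} give
$\{t\}\succeq D_j\setminus\{e\}$, and hence $D_k\succeq D_j\setminus\{e\}$. Also $D_l\succeq\{e\}$
by~\eqref{eq:single}. Now~\eqref{eq:double} follows from Lemma~\ref{lem:order}\eqref{it:add}.

Let $f'$ be the minor of $f$ that merges each $D_j$ into a single coordinate. Call these $K^2$
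coordinates \emph{large}. By~\eqref{eq:single} and Lemma~\ref{lem:order}\eqref{it:minor}, there is a
sorted list for $f'$ that begins with the large coordinates. Deal this list into $K$ piles: pile
$a\in[K]$ receives the entries in positions $a,a+K,a+2K,\dots$. Each pile then starts with $K$ large
coordinates. We claim that merging each pile into one coordinate turns $f'$ into $\maj_K$.

Let $x$ be constant on each pile and equal to $1$ on more than half of the piles. Let $P$ and $Q$ be
the sets of coordinates where $x$ is $1$ and $-1$, respectively. To each pile in $Q$ assign its own
pile in $P$. At least one pile in $P$ remains unassigned, and we call it the spare pile.

If pile $a$ is assigned to pile $b$, match the coordinate in position $b+iK$, for each $i\geq1$,
with the earlier coordinate in position $a+(i-1)K$. The coordinates of $Q$ that are still unmatched
are the first entries of its piles. These are large, and there are at most $(K-1)/2$ of them. Match
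each of them with its own pair of large coordinates from the spare pile.

Now every $q\in Q$ is matched with a set $P_q\subseteq P$, and these sets are pairwise disjoint. We
have $P_q\succeq\{q\}$ in $f'$, either because the list is sorted or by~\eqref{eq:double}. So
$P\succeq Q$ by Lemma~\ref{lem:order}\eqref{it:add} and~\eqref{it:mono}. This means that
$f'(x)\geq f'(-x)=-f'(x)$, and thus $f'(x)=1$. The remaining inputs are the negatives of those just
considered.
\end{proof}

For homomorphisms $g\colon\A\to\F$ and $f\colon\F^m\to\B$, the \emph{restriction} of $f$ is the
polymorphism $\bar f\colon\A^m\to\B$ with $\bar f(x):=f(g(x_1),\dots,g(x_m))$. Taking restrictions
commutes with taking minors.

The alternative in the next lemma, large threshold minors or hardness, has the same shape as in the
study of monotone Boolean polymorphisms by Brakensiek, Guruswami and Sandeep~\cite{BGS}. Their
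result assumes the Rich 2-to-1 Conjecture. Thanks to~\eqref{eq:trade}, we need no such hypothesis.

\begin{lem}\label{lem:hard}
Let $\F$ be a finite sandwich, $g\colon\A\to\F$ a homomorphism, and $K\geq3$ odd. If no
polymorphism $\F^K\to\B$ has the restriction $\maj_K$, then $\PCSP(\F,\B)$ is $\compNP$-hard.
\end{lem}

\begin{proof}
By assumption, $\maj_K$ is not a minor of $\bar f$ for any polymorphism $f$ from $\F$ to $\B$. Put
$\ell:=K^2$. For each $f$ fix a sorted list for $\bar f$. Let $\sel(f)$ consist of its first
$\ell+1$ entries, or of all entries if there are fewer.

We check the condition of Theorem~\ref{thm:bwz}. Suppose that it fails for a chain of minors
$f_0,\dots,f_\ell$. Let $t_j$ be the first entry of the list for $\bar f_j$, and put
\[ D_j:=\pi_{0,j}^{-1}(t_j)\quad\text{for } 1\leq j\leq\ell. \]
For all $i<j$ we have $\pi_{i,j}(t_i)\neq t_j$. Hence the sets $D_1,\dots,D_\ell$ are pairwise
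disjoint and do not contain $t_0$.

Fix $j\geq1$ and let $u:=\pi_{0,j}(t_0)$. Since $u\notin\sel(f_j)$, it comes after the first
$\ell+1$ entries of the list for $\bar f_j$. Suppose that $\{u\}\succeq\{t_j\}$ in $\bar f_j$. Then
$\{e\}\succeq\{u\}\succeq\{t_j\}$ for each of the $\ell$ coordinates
$e\in\sel(f_j)\setminus\{t_j\}$. Lemma~\ref{lem:maj} then makes $\maj_K$ a minor of $\bar f_j$,
which is excluded.

So $\{u\}\not\succeq\{t_j\}$ in $\bar f_j$. By Lemma~\ref{lem:order}\eqref{it:minor}
and~\eqref{it:total} we obtain $D_j\succeq\pi_{0,j}^{-1}(u)$ in $\bar f_0$. By
Lemma~\ref{lem:order}\eqref{it:mono} it follows that $D_j\succeq\{t_0\}$.

This holds for every $j\in[\ell]$. By Lemma~\ref{lem:maj}, $\maj_K$ is a minor of $\bar f_0$, a
contradiction.
\end{proof}

We can now construct weightings.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
A $g$-weighting is a point of the compact space $[-1,1]^{C_g}$ that satisfies a family of closed
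conditions, each involving finitely many elements. As there is no $g$-weighting, there is a finite
substructure $\F$ of $\C_g$ that has no homomorphism $w$ to $\LL$ with $w(g(1))=1$. We may take its
universe $F$ to be the union of the images of finitely many $g$-cubes. By passing to a minor of one
of these cubes, we can write each $c\in F$ as $\varphi(1,-1)$ for a binary $g$-cube
$\varphi\colon\A^2\to\F$.

Suppose that $\PCSP(\F,\B)$ is not $\compNP$-hard, and fix $s\geq1$. By Lemma~\ref{lem:hard} there
is a polymorphism $f\colon\F^{2s+1}\to\B$ with $\bar f=\maj_{2s+1}$. For $c\in F$ and
$u\in\{-1,1\}^{s+1}$ put
\[ f_c(u):=f(\underbrace{c,\dots,c}_{s},g(u_1),\dots,g(u_{s+1})). \]
Let $|u|$ denote the number of entries of $u$ that equal $1$.

\begin{clm}\label{clm:scale}
We have $f_c(u)=-1$ if $|u|=0$, and $f_c(u)=1$ if $|u|=s+1$. If $|u|<|u'|$, then
$f_c(u)\leq f_c(u')$.
\end{clm}

\begin{proof}
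Write $c=\varphi(1,-1)$ as above. For $x,y\in\{-1,1\}^s$ put
\[ p(x,y,u):=f(\varphi(x_1,y_1),\dots,\varphi(x_s,y_s),g(u_1),\dots,g(u_{s+1})). \]
Then $p$ is a polymorphism from $\A$ to $\B$. Writing $\mathbf 1$ for the all-ones $s$-tuple, we have
\[ p(\mathbf 1,-\mathbf 1,u)=f_c(u)\quad\text{and}\quad p(z,z,u)=\maj_{2s+1}(z,u). \]
Since $p$ is monotone, $\maj_{2s+1}(-\mathbf 1,u)\leq f_c(u)\leq\maj_{2s+1}(\mathbf 1,u)$. This gives
the first assertion.

Suppose that $|u|<|u'|$ but $f_c(u)=1$ and $f_c(u')=-1$. Let $\Delta$ be the set of positions where
$u$ and $u'$ differ. The entries of $u'$ on $\Delta$ sum to $\sigma:=|u'|-|u|\geq1$, and
$|\Delta|\equiv\sigma\pmod 2$.

Choose $(z,v),(z,v')\in\{-1,1\}^s\times\{-1,1\}^{s+1}$ as follows. On $\Delta$ let $v=u'$ and $v'=u$.
In the other $2s+1-|\Delta|$ positions let the two tuples agree, with entries summing to $0$ if
$\sigma$ is odd and to $1$ if $\sigma$ is even. Then $(z,v)$ has positive sum and $(z,v')$ has
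negative sum. Moreover
\[ (\mathbf 1,-\mathbf 1,u)+(z,z,v)=(\mathbf 1,-\mathbf 1,u')+(z,z,v'). \]
The value of $p$ is $1$ on both tuples on the left and $-1$ on both tuples on the right. This
contradicts~\eqref{eq:trade}.
\end{proof}

Let $\tau(c)$ be the least $k$ such that $f_c(u)=1$ whenever $|u|\geq k$, and put
$\tau'(c):=\max(\tau(c)-2,0)$. By Claim~\ref{clm:scale} we have $1\leq\tau(c)\leq s+1$. There is some
$u'$ with $|u'|=\tau(c)-1$ and $f_c(u')=-1$, so the claim also yields
\begin{equation}\label{eq:below}
f_c(u)=-1\quad\text{whenever } |u|\leq\tau'(c).
\end{equation}
Define
\[ w_s\colon F\to[-1,1],\quad c\mapsto 1-\frac{2(\tau(c)-1)}{s}. \]
Since $\bar f=\maj_{2s+1}$, we have $\tau(g(1))=1$ and $w_s(g(1))=1$.

\begin{clm}\label{clm:N}
If $(c,c')\in N^\F$, then $|w_s(c)+w_s(c')|\leq 2/s$.
\end{clm}

\begin{proof}
We have $f_{c'}(-u)=-f_c(u)$ for all $u$. Taking $|u|=\tau(c)$ gives $\tau(c')>s+1-\tau(c)$. On the
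other hand, \eqref{eq:below} gives $\tau(c')\leq s+1-\tau'(c)\leq s+3-\tau(c)$. So
$\tau(c)+\tau(c')$ is $s+2$ or $s+3$, and $w_s(c)+w_s(c')$ is $0$ or $-2/s$.
\end{proof}

\begin{clm}\label{clm:R}
If $(c_1,\dots,c_4)\in R^\F$, then $w_s(c_1)+\dots+w_s(c_4)\geq-10/s$.
\end{clm}

\begin{proof}
Suppose that $\sum_j\tau'(c_j)\geq2(s+1)$. Arrange the $s+1$ positions in a circle. Along it, lay out
four consecutive intervals of lengths $\tau'(c_1),\dots,\tau'(c_4)$. No interval overlaps itself,
and every position is covered at least twice.

Let $u^j$ be $1$ exactly on the $j$-th interval. Then $(u^1,\dots,u^4)$ lies in $R^\A$ in every
position. Hence $(f_{c_1}(u^1),\dots,f_{c_4}(u^4))\in R^\B$. But all four values are $-1$
by~\eqref{eq:below}, a contradiction.

Therefore $\sum_j(\tau(c_j)-2)\leq2s+1$. This gives $\sum_j w_s(c_j)\geq4-2(2s+5)/s=-10/s$.
\end{proof}

The sequence $w_1,w_2,\dots$ has an accumulation point $w$ in $[-1,1]^F$. By Claims~\ref{clm:N}
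and~\ref{clm:R}, $w$ is a homomorphism $\F\to\LL$ with $w(g(1))=1$. This contradicts the choice of
$\F$. Hence $\PCSP(\F,\B)$ is $\compNP$-hard. Since $\F\to\C\to\B$, so is $\CSP(\C)$.
\end{proof}

\section{Orbits}

We now show that a sandwich with weightings either has an $\compNP$-hard CSP or has very many
orbits.

\begin{thm}\label{thm:orbits}
Let $\C$ be a sandwich such that $\CSP(\C)$ is not $\compNP$-hard. Then
\begin{enumerate}
\item\label{it:growth} $\orb_{n+3}(\C)\geq2^{2^n}-1$ for all $n\geq1$.
\item\label{it:poset} If $\orb_4(\C)$ is finite, then there are $a,b\in C$ and a preorder on a subset
of $C$ such that the preorder is invariant under the stabilizer of $a$ and $b$ in $\Aut(\C)$, and
every finite partial order embeds into it.
\end{enumerate}
\end{thm}

The idea is that a weighting turns each cube into a probability space. If there are only finitely
many orbits of $4$-tuples, then no coordinate of positive probability can be bounded, across all
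weightings, by too many disjoint sets of other coordinates. So in a large cube we find many
coordinates each of which can outweigh all the others. Their subsets behave like a free Boolean
algebra.

For a $g$-weighting $w$ and $c\in C_g$ put $\mu_w(c):=(1+w(c))/2$. For a $g$-cube
$\varphi\colon\A^m\to\C$ and $S\subseteq[m]$, let $\varphi[S]$ be the value of $\varphi$ on the
tuple that is $1$ exactly on $S$.

\begin{lem}\label{lem:measure}
The map $S\mapsto\mu_w(\varphi[S])$ is a probability measure on $[m]$.
\end{lem}

\begin{proof}
The composition $h:=w\circ\varphi$ is a homomorphism $\A^m\to\LL$, so $h(-x)=-h(x)$. If
$x+x'=y+y'$, then both $(-x,-x',y,y')$ and its negative lie in $R^\A$ in every coordinate. Hence
$h(x)+h(x')=h(y)+h(y')$. For disjoint $S,T$ this gives
\[ \mu_w(\varphi[S])+\mu_w(\varphi[T])=\mu_w(\varphi[S\cup T])+\mu_w(\varphi[\emptyset]). \]
Finally, $\mu_w$ is non-negative, $\mu_w(g(-1))=0$ and $\mu_w(g(1))=1$.
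\end{proof}

We call $\{i\st\mu_w(\varphi[\{i\}])>0\}$ the \emph{$w$-support} of $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
If $\orb_4(\C)$ is infinite, there is nothing to prove. So assume that it is finite. An automorphism
$\alpha$ of $\C$ carries $g$-cubes to $(\alpha\circ g)$-cubes, and it carries a $g$-weighting $w$ to
the $(\alpha\circ g)$-weighting $w\circ\alpha^{-1}$.

\begin{clm}\label{clm:support}
There is a homomorphism $g\colon\A\to\C$ such that for every $M$ some $g$-cube has a $w$-support of
size at least $M$ for some $g$-weighting $w$.
\end{clm}

\begin{proof}
By Theorem~\ref{thm:lp} we can choose a $g$-weighting $w_g$ for every homomorphism
$g\colon\A\to\C$. Every polymorphism $\varphi$ from $\A$ to $\C$ is a $g$-cube for exactly one $g$,
and its minors are $g$-cubes for the same $g$. Let $\sel(\varphi)$ be the $w_g$-support of
$\varphi$. We have $\varphi^\pi[S]=\varphi[\pi^{-1}(S)]$, so Lemma~\ref{lem:measure} yields
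\[ \sel(\varphi^\pi)=\pi(\sel(\varphi))\neq\emptyset. \]
If the sets $\sel(\varphi)$ had bounded size, then Theorem~\ref{thm:bwz} with $\ell=1$ would make
$\PCSP(\A,\C)$ $\compNP$-hard, and hence also $\CSP(\C)$. So their sizes are unbounded.

The pairs $(g(1),g(-1))$ lie in finitely many orbits. For one of these orbits the sizes are still
unbounded. Applying automorphisms, we may assume that all the corresponding cubes belong to the
same $g$.
\end{proof}

Fix this $g$, and let $G$ be the stabilizer of $a:=g(1)$ and $b:=g(-1)$ in $\Aut(\C)$. Then $G$
preserves $C_g$ and permutes the $g$-weightings. For $c,c'\in C_g$ define
\[
\rho(c,c'):=\min\{\lambda\geq0\st\mu_w(c)\leq\lambda\,\mu_w(c')\text{ for all $g$-weightings } w\},
\]
with $\rho(c,c'):=\infty$ if there is no such $\lambda$. The function $\rho$ is $G$-invariant, and
$G$ has at most $\orb_4(\C)$ orbits of pairs. So $\rho$ takes only finitely many values. Choose
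$\Lambda\geq1$ such that
\begin{equation}\label{eq:gap}
\rho(c,c')\in\{0\}\cup[1/\Lambda,\Lambda]\cup\{\infty\}\quad\text{for all } c,c'\in C_g.
\end{equation}
Write $c\sqsubseteq c'$ if $\rho(c,c')<\infty$. This is a $G$-invariant preorder on $C_g$.

\begin{clm}\label{clm:few}
Let $\varphi$ be a $g$-cube, and let $i$ be in its $w_0$-support for some $g$-weighting $w_0$. If
$T_1,\dots,T_L$ are pairwise disjoint sets of coordinates with
$\varphi[\{i\}]\sqsubseteq\varphi[T_l]$ for all $l$, then $L\leq\Lambda^2$.
\end{clm}

\begin{proof}
By~\eqref{eq:gap} we have $\mu_w(\varphi[\{i\}])\leq\Lambda\,\mu_w(\varphi[T_l])$ for all $l$ and all
$g$-weightings $w$. Put $T:=T_1\cup\dots\cup T_L$. Summing over $l$ and using
Lemma~\ref{lem:measure}, we get $\rho(\varphi[\{i\}],\varphi[T])\leq\Lambda/L$. This value of $\rho$
is not $0$, because $\mu_{w_0}(\varphi[\{i\}])>0$. So~\eqref{eq:gap} gives
$1/\Lambda\leq\Lambda/L$.
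\end{proof}

\begin{clm}\label{clm:free}
For every $k\geq2$ there are a $g$-cube $\varphi$ and a set $U$ of $k$ of its coordinates such that
$\varphi[\{u\}]\not\sqsubseteq\varphi[U\setminus\{u\}]$ for all $u\in U$.
\end{clm}

\begin{proof}
By Claim~\ref{clm:support} there is a $g$-cube $\varphi$ whose $w_0$-support $S$, for some $w_0$, has
size $M>k^3\Lambda^2+1$. For each $i\in S$ choose a maximal family of pairwise disjoint
$(k-1)$-element sets $T\subseteq S\setminus\{i\}$ with $\varphi[\{i\}]\sqsubseteq\varphi[T]$. Let
$H_i$ be the union of this family. By maximality, every such set $T$ meets $H_i$. By
Claim~\ref{clm:few} we have $|H_i|\leq k\Lambda^2$.

For a uniformly random $k$-element set $U\subseteq S$, the expected number of pairs $(i,j)\in U^2$
with $j\in H_i$ is at most $k^2\cdot k\Lambda^2/(M-1)<1$. So some $U$ contains no such pair. For each
$u\in U$, the $(k-1)$-element set $U\setminus\{u\}$ then misses $H_u$, and the claim follows.
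\end{proof}

For $\varphi$ and $U$ as in Claim~\ref{clm:free}, and for every $u\in U$ and $\lambda\geq0$, there is
thus a $g$-weighting $w$ with
\begin{equation}\label{eq:outweigh}
\mu_w(\varphi[\{u\}])>\lambda\,\mu_w(\varphi[U\setminus\{u\}]).
\end{equation}

We first prove~\eqref{it:poset}. Let $Y,Y'\subseteq U$. If $Y\subseteq Y'$, then
$\varphi[Y]\sqsubseteq\varphi[Y']$ by Lemma~\ref{lem:measure}. If there is some
$u\in Y\setminus Y'$, then $\varphi[Y]\not\sqsubseteq\varphi[Y']$ by~\eqref{eq:outweigh}. So the power
set of a $k$-element set embeds into $\sqsubseteq$ for every $k$. Hence so does every finite partial
order.

For~\eqref{it:growth}, take $k=2^n$ and identify $U$ with $\{0,1\}^n\subseteq\mathbb R^n$. To a tuple
$c=(c_0,\dots,c_n)\in C_g^{n+1}$ associate the closure $P(c)\subseteq\mathbb R^n$ of
\[
\left\{\left(\frac{\mu_w(c_1)}{\mu_w(c_0)},\dots,\frac{\mu_w(c_n)}{\mu_w(c_0)}\right)\st
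w\text{ is a $g$-weighting with }\mu_w(c_0)>0\right\}.
\]
The set $P(c)$ depends only on the $G$-orbit of $c$. For non-empty $Y\subseteq U$ let
\[
c^Y:=(\varphi[Y],\varphi[Y_1],\dots,\varphi[Y_n]),\quad\text{where } Y_j:=\{u\in Y\st u_j=1\}.
\]
By Lemma~\ref{lem:measure}, the point that a weighting $w$ contributes to $P(c^Y)$ is
\[ \sum_{u\in Y}\frac{\mu_w(\varphi[\{u\}])}{\mu_w(\varphi[Y])}\,u. \]
So $P(c^Y)$ lies in the convex hull of $Y$, which contains no point of $\{0,1\}^n$ outside $Y$.
Letting $\lambda\to\infty$ in~\eqref{eq:outweigh} shows that every $u\in Y$ belongs to $P(c^Y)$.
Therefore
\[ P(c^Y)\cap\{0,1\}^n=Y. \]
Thus the $2^{2^n}-1$ tuples $c^Y$ lie in distinct $G$-orbits. Equivalently, the $(n+3)$-tuples
$(a,b,c^Y)$ lie in distinct orbits of $\Aut(\C)$.
\end{proof}

\section{Homogeneous and $\omega$-categorical structures}

Both conclusions of Theorem~\ref{thm:orbits} transfer along pp-constructions. To state the result we
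recall two notions from model theory, allowing parameters and tuples of variables in both.

A structure has the \emph{strict order property} if some formula defines a preorder with arbitrarily
long finite strict chains. It has the \emph{independence property} if some formula $\psi(x,y)$
shatters arbitrarily large finite sets, that is, every subset of such a set is cut out by
$\psi(x,e)$ for some $e$. Structures without the independence property are called NIP. Stable
structures and simple structures do not have the strict order property.

\begin{cor}\label{cor:tame}
Let $\D$ be a structure that pp-constructs $(2,4)$-SAT; for instance, let $\D$ be a sandwich. Then
$\CSP(\D)$ is $\compNP$-hard in each of the following cases:
\begin{enumerate}
\item\label{it:slow} $\orb_n(\D)\leq2^{2^{o(n)}}$.
\item\label{it:hom} $\D$ is a reduct of a finitely homogeneous structure. This includes all
structures in the scope of the Bodirsky--Pinsker conjecture.
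\item\label{it:nip} $\D$ is $\omega$-categorical and lacks the independence property or the strict
order property.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\C$ be a pp-power of $\D$, say of dimension $k$, that is a sandwich. It suffices to show that
$\CSP(\C)$ is $\compNP$-hard. The group $\Aut(\D)$ acts on $\C$ by automorphisms, so
$\orb_n(\C)\leq\orb_{kn}(\D)$.

In case~\eqref{it:slow} we get $\orb_{n+3}(\C)<2^{2^n}-1$ for large $n$, and
Theorem~\ref{thm:orbits}\eqref{it:growth} applies.

In a homogeneous structure, the orbit of a tuple is determined by the equalities and relations that
hold among its entries. If the signature is finite with arities at most $r$, where $r\geq2$, then
there are at most $2^{O(n^r)}$ orbits of $n$-tuples. Passing to a reduct does not increase this
number. So~\eqref{it:hom} is a special case of~\eqref{it:slow}.

In case~\eqref{it:nip}, suppose that $\CSP(\C)$ is not $\compNP$-hard. Since $\orb_4(\C)$ is finite,
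Theorem~\ref{thm:orbits}\eqref{it:poset} gives a preorder on a set of $k$-tuples from $D$. It is
invariant under the stabilizer of $2k$ elements in $\Aut(\D)$, so it is definable with parameters in
$\D$. It contains all finite chains and all finite power sets. Hence $\D$ has both the strict order
property and the independence property, a contradiction.
\end{proof}

Case~\eqref{it:slow} includes all finite structures, so it also reproves the result of~\cite{AB} for
this template.

The same conclusions hold for infinitely many of the tractable problems in~\cite{AGH}. In
\emph{$(r,2r)$-SAT}, clauses have $2r$ literals, and the yes-instances are those in which $r$
literals of every clause can be satisfied simultaneously.

\begin{cor}
For every even $r\geq2$, Corollary~\ref{cor:tame} holds with $(r,2r)$-SAT in place of $(2,4)$-SAT.
\end{cor}

\begin{proof}
In the $2r$-ary clause relation, substitute each of four variables $r/2$ times. This defines $R^\A$
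from the strong form of the relation and $R^\B$ from its weak form. So every structure that
pp-constructs $(r,2r)$-SAT also pp-constructs $(2,4)$-SAT.
\end{proof}

The countable atomless Boolean algebra is $\omega$-categorical and has exactly $2^{2^n}-1$ orbits of
$n$-tuples. Its order also contains every finite partial order. So the conclusions of
Theorem~\ref{thm:orbits} are compatible with $\omega$-categoricity, and the following part of Barto's
question remains open.

\begin{prob}\label{prob:omega}
Does $(2,4)$-SAT have an $\omega$-categorical sandwich with a tractable CSP?
\end{prob}

Our proof of Theorem~\ref{thm:lp} depends on property~\eqref{eq:trade}, which fails for some
polymorphisms of the template that Barto considered.

\begin{prob}\label{prob:nae}
Let $\C$ be a reduct of a finitely homogeneous structure, and suppose that $\C$ is a sandwich for
1-in-3-SAT versus Not-All-Equal-SAT. Must $\CSP(\C)$ be $\compNP$-hard?
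\end{prob}

\begin{thebibliography}{PRS+25}

\bibitem[AB21]{AB}
K.~Asimi and L.~Barto.
Finitely tractable promise constraint satisfaction problems.
In \emph{MFCS 2021}, LIPIcs 202, Art.~11, 2021.

\bibitem[AGH17]{AGH}
P.~Austrin, V.~Guruswami, and J.~H\aa stad.
$(2+\varepsilon)$-Sat is NP-hard.
\emph{SIAM J. Comput.}, 46(5):1554--1573, 2017.

\bibitem[Bar19]{Ba}
L.~Barto.
Promises make finite (constraint satisfaction) problems infinitary.
In \emph{LICS 2019}, pages 1--8, 2019. arXiv:1909.04878.

\bibitem[BBKO21]{BBKO}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v sal.
Algebraic approach to promise constraint satisfaction.
\emph{J. ACM}, 68(4):1--66, 2021.

\bibitem[BKO+19]{BKOPP}
L.~Barto, M.~Kompatscher, M.~Ol\v s\'ak, T.~V. Pham, and M.~Pinsker.
Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical
structures.
\emph{J. Math. Log.}, 19(2), 2019.

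\bibitem[BG08]{BoGr}
M.~Bodirsky and M.~Grohe.
Non-dichotomies in constraint satisfaction complexity.
In \emph{ICALP 2008}, pages 184--196, 2008.

\bibitem[BPP21]{BPP}
M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz.
Projective clone homomorphisms.
\emph{J. Symb. Log.}, 86(1):148--161, 2021.

\bibitem[BG19]{BG}
J.~Brakensiek and V.~Guruswami.
An algorithmic blend of LPs and ring equations for promise CSPs.
In \emph{SODA 2019}, pages 436--455, 2019. arXiv:1807.05194.

\bibitem[BGS23]{BGS}
J.~Brakensiek, V.~Guruswami, and S.~Sandeep.
Conditional dichotomy of Boolean ordered promise CSPs.
\emph{TheoretiCS}, 2, 2023.

\bibitem[BW\v Z21]{BWZ}
A.~Brandts, M.~Wrochna, and S.~\v Zivn\'y.
The complexity of promise SAT on non-Boolean domains.
\emph{ACM Trans. Comput. Theory}, 13(4), 2021. Numbering as in arXiv:1911.09065.

\bibitem[DSM+21]{DSM}
G.~Deng, E.~El Sai, T.~Manders, P.~Mayr, P.~Nakkirt, and A.~Sparks.
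Sandwiches for promise constraint satisfaction.
\emph{Algebra Universalis}, 82(1):15, 2021.

\bibitem[Hod93]{Ho}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem[KMZ22]{KMZ}
A.~Kazda, P.~Mayr, and D.~Zhuk.
Small Promise CSPs that reduce to large CSPs.
\emph{Log. Methods Comput. Sci.}, 18(3):25, 2022.

\bibitem[KO22]{KO}
A.~Krokhin and J.~Opr\v sal.
An invitation to the promise constraint satisfaction problem.
\emph{ACM SIGLOG News}, 9(3), 2022. arXiv:2208.13538.

\bibitem[Mot25]{Mo}
A.~Mottet.
Algebraic and algorithmic synergies between promise and infinite-domain CSPs.
arXiv:2501.13740, 2025.

\bibitem[PRS+25]{PRSSW}
M.~Pinsker, J.~Rydval, M.~Sch\"obi, C.~Spiess, and P.~Winkler.
Three fundamental questions in modern infinite-domain constraint satisfaction.
arXiv:2502.06621, 2025.

\bibitem[TZ99]{TZ}
A.~D. Taylor and W.~S. Zwicker.
\emph{Simple Games: Desirability Relations, Trading, Pseudoweightings}.
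Princeton University Press, 1999.

\end{thebibliography}
\end{document}
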